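\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ql}{\bQ_\ell}
\newcommand{\Gk}{\mathcal{G}_k}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Vol}{\mathscr{V}}
\newcommand{\Volm}{\mathscr{V}_{\mathrm{mot}}}
\newcommand{\chieq}{\chi_{\mathrm{eq}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
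\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Poinc}{Poinc}
\DeclareMathOperator{\Fr}{Fr}

\title{Galois traces and the motivic Tamagawa number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G10, 14C15 (11M41, 14J45)}
\keywords{Motivic Tamagawa number, motivic Euler product, Adams operations}

\begin{document}

\begin{abstract}
We give a short proof, over an arbitrary field, of Bourqui's theorem on
the convergence of the motivic Tamagawa volume. The trace of a Galois
element $\sigma$ on the $n$-th Euler factor is read off from the trace of
$\sigma^n$ on the first one, so the theorem reduces to the vanishing of
two coefficients of one polynomial. The same formula gives the
specialization to Peyre's volume. An example shows that this
specialization can fail over a small finite field.

\medskip\noindent\textsc{R\'esum\'e.}
Nous red\'emontrons le th\'eor\`eme de convergence de Bourqui pour le
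volume de Tamagawa motivique par un calcul de traces galoisiennes. Ce
calcul fournit aussi la sp\'ecialisation au volume de Peyre, dont un
exemple montre qu'elle peut \^etre en d\'efaut sur un petit corps fini.
\end{abstract}

\maketitle

\section{Introduction}

The constant which Peyre predicts in Manin's problem on points of bounded
height contains an adelic volume, given by an Euler product
(cf.\ \cite{Pey95}, and \cite{Pey03} for function fields). This product
converges because of a cancellation: the first correction term in the
number of points of a fibre is a trace on the Picard group, and the local
Artin factor removes it. For a constant family $X\times\sC\to\sC$ over a
curve, Bourqui \cite{Bou10} lifted the product to the Grothendieck ring of
Chow motives. His main theorem \cite[Th\'eor\`eme~5.17]{Bou10} says that
the lift converges for the filtration by $\ell$-adic
weight.\footnote{Statement numbers in \cite{Bou10}, and our comments on
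its formulas, refer to the arXiv text.}

In this text we give a simpler proof of that theorem, for every base field
and every Galois action on the Picard group (Theorem~\ref{thm:main}).
The proof in \cite{Bou10} expands each Euler factor in the Grothendieck
ring of Galois representations. It uses del Ba\~no's motivic Macdonald
formula and Newton polynomials in exterior powers, and then matches the
terms of weight $-2n$ in the $n$-th factor by means of identities between
Artin motives. We test the weight filtration on one Galois element at a
time. The exponents in the convergence factor then become $0$ or $1$, and
every Euler factor becomes a value of the same explicit polynomial.
There is no identity between motives left to prove. The argument, in
Sections~\ref{ss:lemmas} and~\ref{ss:main}, needs only character theory,
the Kummer sequence and Poincar\'e duality.

The companion results of \cite{Bou10} come from the same polynomial. One
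norm estimate gives the specialization to Peyre's volume over finite and
global fields (Theorems~\ref{thm:fin} and~\ref{thm:glob}), and the
purely motivic statement for surfaces follows by reading off coefficients
(Section~\ref{ss:abs}). Over a finite field a lower bound on the
cardinality is required. Proposition~\ref{prop:ex} shows that such a bound
cannot be dropped, and that the one printed in
\cite[Th\'eor\`eme~5.21]{Bou10} has to be corrected.

The ingredients have a history. The cancellation is Peyre's, and the
comparison of the weights $-3n$ and $2n$ is Bourqui's.
Lemma~\ref{lem:adams} is the classical description of Adams operations on
characters, and its proof is Macdonald's computation \cite{Mac62}. The
link with Adams operations is pointed out in
\cite[Remarques~2.7 and~2.11]{Bou10}, and Gorsky \cite{Gor08} expresses
power structures through these operations. For a Frobenius element, our
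formula \eqref{eq:key} occurs in the proof of \cite[Lemme~5.27]{Bou10},
after convergence has been established. Our contribution is to prove it
directly for all Galois elements and to deduce convergence from it. In a
similar spirit, Bertucci and Howe \cite{BH25} evaluate motivic Euler
products over finite fields on ghost components. Norms which control
weights and point counts together are studied by Bilu, Das and Howe
\cite{BDH}, who also meet restrictions on the size of the field.

Another convergence theorem is due to Faisant \cite[Lemma~3.1]{Fai23}. It
rests on Bilu's Euler products \cite{Bil18} and on Hodge-theoretic
weights. It allows non-constant families, but it assumes characteristic
zero and a trivial Galois action on the Picard group. We treat only
constant families, and we make no claim about the dimension filtration on
the Grothendieck ring of varieties.

\tableofcontents

\section{Some reminders and notation}

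\subsection{Motives and the weight filtration}

Let $k$ be a field, $k^s$ a separable closure, $\Gk=\Gal(k^s/k)$, and
$\ell$ a prime invertible in $k$. We write $X^s=X\times_kk^s$, and we let
$c\colon\Gk\to\Ql^\times$ be the character of $\Ql(1)$. Put
\[
A=K_0(\mathrm{CHM}(k)_{\bQ})\otimes\bQ,
\]
where $\mathrm{CHM}(k)_{\bQ}$ is the category of Chow motives with rational
coefficients \cite[Chapitre~4]{And04}. Let $\bL\in A^\times$ be the class
of the Lefschetz motive.

The $\ell$-adic realization $M\mapsto\bigoplus_iH^i(M)$ is a tensor functor
to graded representations of $\Gk$, with the Koszul sign rule. It gives a
ring homomorphism
\[
\Poinc_\ell\colon A\longrightarrow B[u,u^{-1}],\qquad
[M]\longmapsto\sum_i[H^i(M)]\,u^i,
\]
where $B$ is the Grothendieck ring of finite-dimensional continuous
$\Ql$-representations of $\Gk$, tensored with $\bQ$. Set
\[
\cF^iA=\{a\in A:\deg\Poinc_\ell(a)\le-i\},\qquad
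\hA=\varprojlim A/\cF^iA,
\]
and let $\cF^i$ be the kernel of $\hA\to A/\cF^iA$. Then
$\cF^i\cF^j\subset\cF^{i+j}$. For $r>s\ge0$, $x\in\cF^r$ and
$a\in\cF^{-s}$, the power $(1+x)^a$ is defined by
\begin{equation}\label{eq:power}
(1+x)^a=\exp\bigl(a\log(1+x)\bigr)=\sum_{j\ge0}\binom aj x^j
\ \in\ 1+\cF^{r-s}.
\end{equation}

\subsection{Traces}

For $\sigma\in\Gk$, take the trace of $\sigma$ on the coefficients of
$\Poinc_\ell$ and substitute $u=-1/z$. This defines a continuous ring
homomorphism
\[
T_\sigma\colon\hA\longrightarrow\Ql((z)),\qquad
T_\sigma([M])=\sum_i(-1)^i\Tr(\sigma\mid H^i(M))\,z^{-i}.
\]
For example, $T_\sigma(\bL^{-1})=c(\sigma)z^2$. Being continuous,
$T_\sigma$ commutes with the powers \eqref{eq:power}.

In characteristic zero a semisimple representation is determined by its
character \cite[Chapter~XVII, \S3]{Lan02}. An element of $B$ with zero
character is therefore zero, and so
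\begin{equation}\label{eq:test}
a\in\cF^i\quad\Longleftrightarrow\quad
T_\sigma(a)\in z^i\,\Ql[[z]]\ \text{ for all }\sigma\in\Gk .
\end{equation}

\subsection{Virtual motives of points}

For a motive $M$, the elements $\Phi_n(M)\in A$ are defined
by\footnote{This is the normalization used in
\cite[Remarque~2.7, Proposition~2.12]{Bou10}. In D\'efinition~2.6 there,
$t\,d\log/dt$ should be read as $\log$.}
\[
\sum_{n\ge1}\Phi_n(M)\frac{t^n}{n}=\log\sum_{j\ge0}[\Sym^jM]\,t^j .
\]
For a smooth projective variety $Y$ we put $\Phi_n(Y)=\Phi_n(h(Y))$ and
\begin{equation}\label{eq:psi}
\psi_n(Y)=\frac1n\sum_{e\mid n}\mu(n/e)\,\Phi_e(Y),
\end{equation}
where $\mu$ is the M\"obius function. These classes play the roles of the
number of points over an extension of degree $n$ and of the number of
closed points of degree $n$.

\subsection{Artin motives}

Let $k'/k$ be a finite Galois extension with group $G$. The characters of
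the $\bQ$-representations of $G$ span the space of functions
$\theta\colon G\to\bQ$ such that $\theta(\tau)$ depends only on the
conjugacy class of the subgroup $\langle\tau\rangle$
\cite[\S13.1]{Ser77}. Let $\chieq$ be the linear map from this space to
$A$ which sends the character of $V$ to the class of
$(V\otimes h(\Spec k'))^G$.

The cohomology of $\Spec k'$ is $\Ql[G]$ in degree $0$, with $G$ and
$\Gk$ acting through the two regular representations. The motive above
thus has realization $V\otimes\Ql$ or its dual, according to conventions.
Both have the same character, since $V$ is rational. By linearity,
$T_\sigma(\chieq(\theta))=\theta(\sigma|_{k'})$.

Let $\gamma$ be a conjugacy class of cyclic subgroups of $G$ and let
$n\ge1$. We define $\eta_{\gamma,n}$ as the image under $\chieq$ of the
indicator function of $\{\tau:\langle\tau^n\rangle\in\gamma\}$. Then
$\eta_{\gamma,n}\in\cF^0$, and
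\begin{equation}\label{eq:eta}
T_\sigma(\eta_{\gamma,n})=
\begin{cases}
1&\text{if }\langle\sigma^n|_{k'}\rangle\in\gamma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{rem}
In positive characteristic these are the definitions of $\psi_n$ and
$\eta_{k',G,\gamma,n}$ adopted in \cite{Bou10}. In characteristic zero the
same classes are introduced there through first-order formulas. The
motive of the formula for closed points of degree $n$ satisfies
\eqref{eq:psi} by \cite[Proposition~2.17]{Bou09}. The motive of the formula
``the decomposition group lies in the class $\delta$'' is $\chieq$ of the
indicator function of $\{\tau:\langle\tau\rangle\in\delta\}$, by
\cite[Theorem~2.1]{DL02} and \cite[Lemma~8.5]{Nic07}. Summing over the
classes $\delta$ whose subgroups of $n$-th powers lie in $\gamma$ gives
$\eta_{\gamma,n}$. These facts serve only to match the notation.
\end{rem}

\section{The motivic Tamagawa volume}

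From now on $\sC$ is a curve of genus $g$ and $X$ is a variety of dimension
$d$, both smooth, projective and geometrically integral over $k$. We write
$b_i=\dim H^i(X)$ and assume the following.

\begin{hyp}\label{hyp}
The group $\Pic(X^s)$ is finitely generated, of rank $b_2$.
\end{hyp}

This is implied by \cite[Hypoth\`ese~5.6]{Bou10}. The vanishing of
$H^1(X,\mathscr{O}_X)$ and $H^2(X,\mathscr{O}_X)$, also assumed there, will
not be needed. We put $N=\Pic(X^s)\otimes\bQ$.

\subsection{The classical volume}

If $k$ is finite, with $q$ elements and geometric Frobenius $F$, Peyre's
volume of the family $X\times\sC\to\sC$ is
\[
\Vol(X,\sC)=q^{(1-g)d}\prod_{y}
\det\bigl(1-q^{-\deg y}F^{\deg y}\mid N\bigr)\,
\frac{|X(\kappa_y)|}{q^{d\deg y}},
\]
where $y$ runs over the closed points of $\sC$ and $\kappa_y$ is the
residue field.

\subsection{Definitions}

Let $k$ be arbitrary again. Choose $k'/k$ finite Galois so that $\Gk$ acts
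on $N$ through $G=\Gal(k'/k)$. For a conjugacy class $\gamma$ of cyclic
subgroups of $G$, put $P_\gamma(t)=\det(1-t\tau\mid N)$, where
$\langle\tau\rangle\in\gamma$. As $N$ is rational, this does not depend on
$\tau$. The $n$-th Euler factor is
\[
E_n=\Bigl(\prod_\gamma P_\gamma(\bL^{-n})^{\eta_{\gamma,n}}\Bigr)\,
\frac{\Phi_n(X)}{\bL^{nd}}\ \in\ \hA .
\]
The powers are defined by \eqref{eq:power}, because
$P_\gamma(\bL^{-n})\in1+\cF^{2n}$.

\subsection{Statement of the results}

\begin{thm}[{cf.\ \cite[Th\'eor\`eme~5.17]{Bou10}}]\label{thm:main}
Let $k$ be any field. For every $n\ge1$ the power $E_n^{\psi_n(\sC)}$ is
defined and lies in $1+\cF^n$. In particular the product
\[
\Volm(X,\sC)=\bL^{(1-g)d}\prod_{n\ge1}E_n^{\psi_n(\sC)}
\]
converges in $\hA$.
\end{thm}

The proof is given in Section~\ref{ss:main}. For the next two statements
we fix an embedding $\Ql\hookrightarrow\bC$. Note that $z=1$ corresponds to
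$u=-1$.

\begin{thm}[{cf.\ \cite[Th\'eor\`eme~5.21]{Bou10}}]\label{thm:fin}
Let $k$ be finite with $q$ elements, let $k_m$ be its extension of degree
$m$, and put $Q=q^m$. Suppose that
\begin{equation}\label{eq:cond}
\sum_{i\ge1}b_i\,Q^{-i/2}<1,
\end{equation}
which holds if $m>2\log_q(1+\max_ib_i)$. Then the series
$T_{F^m}(\Volm(X,\sC))$ converges absolutely at $z=1$, with sum
$\Vol(X_{k_m},\sC_{k_m})$.
\end{thm}

Let $\fp$ be a finite place of a global field, with norm $q_\fp$ and
geometric Frobenius $\Fr_\fp$. We call an element of $B((u^{-1}))$
\emph{pure at $\fp$} if, for each $j$, its coefficient of $u^j$ is a
rational combination of representations which are unramified at $\fp$ and
of weight $j$. Weight $j$ means that the eigenvalues of $\Fr_\fp$ are
algebraic numbers all of whose conjugates have modulus $q_\fp^{j/2}$.

\begin{thm}[{cf.\ \cite[Th\'eor\`eme~5.20]{Bou10}}]\label{thm:glob}
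Let $k$ be a global field. For almost all $\fp$, the series
$\Poinc_\ell(\Volm(X,\sC))$ is pure at $\fp$, and
$T_{\Fr_\fp}(\Volm(X,\sC))$ converges absolutely at $z=1$ to the volume
$\Vol(X_\fp,\sC_\fp)$ of the reduction.
\end{thm}

These two theorems are proved in Sections~\ref{ss:fin} and~\ref{ss:glob}.

\subsection{Two lemmas}\label{ss:lemmas}

\begin{lemma}\label{lem:adams}
For every motive $M$ we have
$T_\sigma(\Phi_n(M))(z)=T_{\sigma^n}([M])(z^n)$.
\end{lemma}

\begin{proof}
By the sign rule, $\bigoplus_j\Sym^jM$ is realized by the symmetric algebra
on the even cohomology of $M$ tensored with the exterior algebra on the odd
cohomology. Hence
\[
\sum_{j\ge0}T_\sigma([\Sym^jM])\,t^j
=\prod_i\det\bigl(1-tz^{-i}\sigma\mid H^i(M)\bigr)^{(-1)^{i+1}} .
\]
Take logarithms and use
$-\log\det(1-t\varphi)=\sum_{n\ge1}\Tr(\varphi^n)\,t^n/n$.
\end{proof}

\begin{lemma}\label{lem:kummer}
We have $H^1(X)=0$, and $H^2(X)\simeq N\otimes\Ql(-1)$ as
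$\Gk$-modules.
\end{lemma}

\begin{proof}
The Kummer sequence gives
$H^1(X^s,\mu_{\ell^r})=\Pic(X^s)[\ell^r]$ and an equivariant injection
$\Pic(X^s)/\ell^r\hookrightarrow H^2(X^s,\mu_{\ell^r})$. Pass to the limit
over $r$. As $\Pic(X^s)$ is finitely generated, we get $H^1(X)=0$ and an
injection $N\otimes\Ql\hookrightarrow H^2(X)(1)$. Both sides have
dimension $b_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

For $s\in\Gk$ consider the polynomial
\[
f_s(z)=\det\bigl(1-c(s)z^2s\mid N\bigr)\cdot
\sum_{i=0}^{2d}(-1)^i\Tr\bigl(s^{-1}\mid H^i(X)\bigr)z^i .
\]
We claim that, for all $\sigma\in\Gk$ and $n\ge1$,
\begin{equation}\label{eq:key}
T_\sigma(E_n)=f_{\sigma^n}(z^n).
\end{equation}
Put $s=\sigma^n$. By \eqref{eq:eta}, the product over $\gamma$ in $E_n$
keeps a single factor under $T_\sigma$, namely
$\det(1-c(s)z^{2n}s\mid N)$. By Lemma~\ref{lem:adams},
\[
T_\sigma\bigl(\Phi_n(X)\,\bL^{-nd}\bigr)
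=\sum_{i=0}^{2d}(-1)^i\Tr\bigl(s\mid H^{2d-i}(X)(d)\bigr)z^{ni}.
\]
Since $H^{2d-i}(X)(d)$ is dual to $H^i(X)$, the claim follows.

Now let $a=c(s)\Tr(s\mid N)$. As $N$ is a rational representation of a
finite group, $s$ and $s^{-1}$ have the same trace on it. So
Lemma~\ref{lem:kummer} gives $\Tr(s^{-1}\mid H^2(X))=a$, and
\begin{equation}\label{eq:cancel}
f_s(z)=\bigl(1-az^2+O(z^4)\bigr)\bigl(1+az^2+O(z^3)\bigr)=1+O(z^3).
\end{equation}
By \eqref{eq:key} and \eqref{eq:test}, we conclude that
$E_n\in1+\cF^{3n}$.

The cohomology of $\sC$ lies in degrees at most $2$, so
$\Phi_e(\sC)\in\cF^{-2e}$ by Lemma~\ref{lem:adams} and \eqref{eq:test}.
Thus $\psi_n(\sC)\in\cF^{-2n}$ by \eqref{eq:psi}. By \eqref{eq:power},
$E_n^{\psi_n(\sC)}$ is defined and lies in $1+\cF^n$. \qed

\subsection{Proof of Theorem~\ref{thm:fin}}\label{ss:fin}

Let $\sigma=F^m$, so that $c(\sigma)=Q^{-1}$. Put
$e_n=f_{\sigma^n}(z^n)$ and $p_n=T_\sigma(\psi_n(\sC))$. By \eqref{eq:key},
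\begin{equation}\label{eq:series}
T_\sigma(\Volm(X,\sC))=(Qz^{-2})^{(1-g)d}
\exp\Bigl(\sum_{n\ge1}p_n\log e_n\Bigr).
\end{equation}
For a Laurent series write $\|\sum a_jz^j\|=\sum|a_j|$. This norm is
submultiplicative, and the power series of finite norm form a Banach
algebra $W$.

The eigenvalues of $\sigma$ on the $i$-th cohomology group of a smooth
projective variety have modulus $Q^{i/2}$ \cite{Del74}, and those on $N$
are roots of unity. Hence, as a series in $w=(z/\sqrt Q)^n$, the logarithm
of $e_n$ is dominated coefficient by coefficient by
\[
\Lambda(w)=-b_2\log(1-w^2)-\log\Bigl(1-\sum_{i\ge1}b_iw^i\Bigr).
\]
This series has non-negative coefficients, and it converges at $Q^{-1/2}$
by \eqref{eq:cond}. By \eqref{eq:cancel}, $\log e_n$ involves only the
powers $w^j$ with $j\ge3$. Therefore
\begin{equation}\label{eq:norm}
\|\log e_n\|\le Q^{-3(n-1)/2}\,\Lambda(Q^{-1/2}).
\end{equation}
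On the other hand, Lemma~\ref{lem:adams} and \eqref{eq:psi} give
\[
\|p_n\|\le\frac1n\sum_{e\mid n}\bigl(1+2g\,Q^{e/2}+Q^e\bigr)\le(2g+2)\,Q^n .
\]
So $\|p_n\log e_n\|=O(Q^{-n/2})$, and the sum and the exponential in
\eqref{eq:series} converge in $W$. This proves absolute convergence.

Evaluation at $z=1$ is a continuous homomorphism on $W$. By
Lemma~\ref{lem:adams} and the Lefschetz trace formula, $p_n(1)$ is the
number of closed points of degree $n$ of $\sC_{k_m}$, and
\[
e_n(1)=\det(1-Q^{-n}\sigma^n\mid N)\,|X(k_{mn})|\,Q^{-nd}.
\]
The value of \eqref{eq:series} at $z=1$ is thus
$Q^{(1-g)d}\prod_ne_n(1)^{p_n(1)}=\Vol(X_{k_m},\sC_{k_m})$.

Finally, with $b=\max_ib_i$, the sum in \eqref{eq:cond} is at most
$b/(\sqrt Q-1)$. This is less than $1$ when $m>2\log_q(1+b)$. \qed

\subsection{Proof of Theorem~\ref{thm:glob}}\label{ss:glob}

Discarding finitely many places, we may assume that $\fp\nmid\ell$, that
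$\fp$ is unramified in $k'$, that $X$ and $\sC$ have good reduction at
$\fp$, and that \eqref{eq:cond} holds for $Q=q_\fp$. Smooth proper base
change identifies the cohomology of $X$ and $\sC$ with that of $X_\fp$ and
$\sC_\fp$, compatibly with Frobenius.

The series which are pure at $\fp$ form a closed $\bQ$-subalgebra of
$B((u^{-1}))$. By \cite{Del74} it contains the images of $\bL^{\pm1}$,
$\eta_{\gamma,n}$, $[\Sym^jh(X)]$ and $[\Sym^jh(\sC)]$. It therefore
contains the image of $\Volm(X,\sC)$.

The variety $X_\fp$ satisfies Hypothesis~\ref{hyp}. Indeed, its first Betti
number is zero, so its Picard variety is trivial and its geometric Picard
group is finitely generated. The rank of this group is at most $b_2$ by the
Kummer sequence. It is at least $b_2$ because line bundles on $X^s$
specialize compatibly with their cohomology classes.

By \eqref{eq:key} and Lemmas~\ref{lem:adams} and~\ref{lem:kummer}, the
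series $T_\sigma(\Volm(X,\sC))$ depends only on $c(\sigma)$ and on the
action of $\sigma$ on the cohomology of $X$ and $\sC$. Hence
\[
T_{\Fr_\fp}(\Volm(X,\sC))=T_F(\Volm(X_\fp,\sC_\fp)),
\]
and Theorem~\ref{thm:fin} applies. \qed

\subsection{The condition on the finite field}

In \cite[Th\'eor\`eme~5.21]{Bou10} the condition reads
$m>\frac12\log_q(1+\max_ib_i)$, and Remarque~5.22 there raises the question
of removing it. The factor $\frac12$ appears to be a misprint for $2$,
which is what Lemme~5.29 of that paper yields. The following example
satisfies the printed condition with $m=1$, since $\frac12\log_35<1$.

\begin{prop}\label{prop:ex}
Let $k=\mathbf{F}_3$ and $\sC=\bP^1$, and let $X$ be the blow-up of $\bP^2$
at the three coordinate points. Then $T_F(\Volm(X,\sC))$ diverges at $z=1$.
\end{prop}

\begin{proof}
Keep the notation of Section~\ref{ss:fin} and put $x=z^2/3$. Then
\[
e_n=(1-x^n)^4(1+4x^n+x^{2n}),\qquad p_1=1+1/x .
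\]
Since $4\cdot3^{-2}+3^{-4}<1$, the series $\Lambda$ converges at $1/3$. As
in \eqref{eq:norm}, we get $\|\log e_n\|\le3^{-3(n-2)/2}\Lambda(1/3)$ for
$n\ge2$. Thus $H=\sum_{n\ge2}p_n\log e_n$ lies in $W$. For
$0<|x|<2-\sqrt3$, the series \eqref{eq:series} therefore has sum
\[
x^{-2}\,\exp(H(z))\,(1-x)^{4+4/x}\,(1+4x+x^2)^{1+1/x}.
\]
Let $x$ decrease to the root $\sqrt3-2$ of $1+4x+x^2$. The exponent $1+1/x$
tends to $-1-\sqrt3<0$, so the sum is unbounded. At this root
$|z|^2=6-3\sqrt3<1$. The radius of convergence is thus less than $1$.
\end{proof}

\subsection{A purely motivic version}\label{ss:abs}

Let $R\subset A$ be the $\bQ$-algebra spanned by Artin motives. An element
$r\in R$ is determined by its character $\sigma\mapsto T_\sigma(r)$.

\begin{prop}\label{prop:abs}
Suppose that $h(X)$ is a direct sum of Tate twists of Artin motives. Then
the formula for $E_n$ defines an element of $R((\bL^{-1}))$, and $E_n-1$
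involves only powers $\bL^{-j}$ with $2j\ge3n$.
\end{prop}

\begin{proof}
Symmetric powers of Artin motives are Artin motives, so
$\Phi_n(X)\in R[\bL^{\pm1}]$. We can thus write
$E_n-1=\sum_jr_j\bL^{-j}$ with $r_j\in R$. By \eqref{eq:key} and
\eqref{eq:cancel},
\[
\sum_jT_\sigma(r_j)\,c(\sigma)^jz^{2j}=O(z^{3n})
\]
for every $\sigma$. Hence $r_j=0$ for $2j<3n$.
\end{proof}

The conclusion does not involve any realization. Consider any
multiplicative degree filtration in which elements of $R$ have degree at
most $0$, $\bL^{-1}$ has degree $-2$, and $[\Sym^jh(\sC)]$ has degree at
most $2j$. Then $E_n-1$ has degree at most $-3n$ and $\psi_n(\sC)$ has
degree at most $2n$, so the product converges in the corresponding
completion. The absolute Poincar\'e polynomial of \cite{Bou10} defines a
filtration of this kind.

Now let $X$ be a surface in characteristic zero which satisfies
Hypothesis~\ref{hyp} and $A_0(X_{k(X)})=0$. Its Albanese variety is trivial
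by Lemma~\ref{lem:kummer}. Hence
$h(X)\simeq\mathbf1\oplus N(-1)\oplus\mathbf1(-2)$ by
\cite[Propositions~14.2.1 and~14.2.3, Corollary~14.4.9(a)]{KMP07}.
Proposition~\ref{prop:abs} applies, and we recover
\cite[Th\'eor\`eme~5.34]{Bou10}.

\begin{thebibliography}{KMP07}

\bibitem[And04]{And04} Y.~Andr\'e, \emph{Une introduction aux motifs},
Panoramas et Synth\`eses 17, Soc.\ Math.\ France, 2004.

\bibitem[BH25]{BH25} M.~Bertucci and S.~Howe, \emph{Equidistribution and
arithmetic $\Lambda$-distributions}, arXiv:2505.24748.

\bibitem[Bil18]{Bil18} M.~Bilu, \emph{Motivic Euler products and motivic
height zeta functions}, arXiv:1802.06836.

\bibitem[BDH]{BDH} M.~Bilu, R.~Das and S.~Howe, \emph{Zeta statistics and
Hadamard functions}, arXiv:2012.14841.

\bibitem[Bou09]{Bou09} D.~Bourqui, \emph{Produit eul\'erien motivique et
courbes rationnelles sur les vari\'et\'es toriques}, Compos.\ Math.\ 145
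(2009), 1360--1400.

\bibitem[Bou10]{Bou10} D.~Bourqui, \emph{Fonctions $L$ d'Artin et nombre de
Tamagawa motiviques}, New York J.\ Math.\ 16 (2010), 179--233;
arXiv:0808.4058.

\bibitem[Del74]{Del74} P.~Deligne, \emph{La conjecture de Weil.~I},
Publ.\ Math.\ IH\'ES 43 (1974), 273--307.

\bibitem[DL02]{DL02} J.~Denef and F.~Loeser, \emph{Motivic integration and
the Grothendieck group of pseudo-finite fields}, Proceedings of the ICM
(Beijing, 2002), vol.~2, 13--23.

\bibitem[Fai23]{Fai23} L.~Faisant, \emph{Motivic distribution of rational
curves and twisted products of toric varieties}, arXiv:2302.07339.

\bibitem[Gor08]{Gor08} E.~Gorsky, \emph{Adams operations and power
structures}, arXiv:0803.3118.

\bibitem[KMP07]{KMP07} B.~Kahn, J.~P.~Murre and C.~Pedrini, \emph{On the
transcendental part of the motive of a surface}, in Algebraic cycles and
motives, vol.~2, London Math.\ Soc.\ Lecture Note Ser.\ 344, 2007, 143--202.

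\bibitem[Lan02]{Lan02} S.~Lang, \emph{Algebra}, revised third edition,
Springer, 2002.

\bibitem[Mac62]{Mac62} I.~G.~Macdonald, \emph{The Poincar\'e polynomial of
a symmetric product}, Proc.\ Cambridge Philos.\ Soc.\ 58 (1962), 563--568.

\bibitem[Nic07]{Nic07} J.~Nicaise, \emph{Relative motives and the theory of
pseudo-finite fields}, Int.\ Math.\ Res.\ Pap.\ (2007).

\bibitem[Pey95]{Pey95} E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur
les vari\'et\'es de Fano}, Duke Math.\ J.\ 79 (1995), 101--218.

\bibitem[Pey03]{Pey03} E.~Peyre, \emph{Points de hauteur born\'ee sur les
vari\'et\'es de drapeaux en caract\'eristique finie}, arXiv:math/0303067.

\bibitem[Ser77]{Ser77} J.-P.~Serre, \emph{Linear representations of finite
groups}, Springer, 1977.

\end{thebibliography}
\end{document}
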